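\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\title{\bf Large solutions for the fractional Laplacian beyond integrability\\ and the fractional Loewner--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.} {\it The known large solutions of $\Ds u+u^p=0$ require $p>1+2s$, because the blow-up profile $\delta^{-2s/(p-1)}$ has to be integrable. We go below this threshold by reading the solution as a finite-part distribution. In any smooth bounded domain, and whenever $2s/(p-1)$ is not an integer, a positive solution with this profile exists if and only if $1+2s/j<p<1+2s/(j-s)$ for some integer $j\ge1$. Every $p>1$ satisfies this condition when $s$ is close to $1$. Apart from a sequence of exponents, a distinguished solution converges to the classical large solution. For $j\geq2$ the large solutions carry a second boundary trace, for which the Dirichlet problem is well posed, and no Keller--Osserman bound holds.

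The theory extends to any codimension. In particular, the complement of any smooth closed submanifold of the sphere carries a complete conformal metric of constant negative fractional curvature whenever the Gonz\'alez--Mazzeo--Sire quotient is negative.}

\medskip\noindent{\it Keywords:} fractional Laplacian, large solutions, finite part, boundary trace, singular Yamabe problem.

\section*{introduction}

\paragraph*{Boundary blow-up solutions.} Let $\Omega\subset\R^N$ be smooth and bounded, and let $\delta$ be the distance to its boundary. By the results of Keller \cite{keller} and Osserman \cite{osserman}, for every $p>1$ the equation $\Delta u=u^p$ has a solution which tends to $+\infty$ at $\partial\Omega$. It is unique and asymptotic to a multiple of $\delta^{-2/(p-1)}$, see Bandle and Marcus \cite{bm}. For $p=\frac{N+2}{N-2}$ it gives the complete metric of constant negative scalar curvature found by Loewner and Nirenberg \cite{ln}. Such a metric exists on the complement of a $k$-dimensional submanifold of the sphere exactly when $k>\frac N2-1$ \cite{ln,veron}.

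\paragraph*{The integrability threshold.} For $s\in(0,1)$ the corresponding problem is
\begin{equation}\label{intro}
\Ds u+u^p=0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\overline\Omega .
\end{equation}
Its study was started by Felmer and Quaas \cite{fq}, Chen, Felmer and Quaas \cite{cfq} and Abatangelo \cite{thesis,very}; see \cite{cvw} for more general operators. These works provide solutions of size $\delta^{-2s/(p-1)}$ for
\begin{equation}\label{first}
1+2s<p<1+\frac{2s}{1-s}.
\end{equation}
The introduction of \cite{thesis} asks whether the classical range $p>1$ is recovered as $s\uparrow1$, and observes that \eqref{first} only tends to $p>3$. The reason is that for $p\le1+2s$ the profile is not integrable, so the integral defining $\Ds u$ diverges. For the same reason, the conformal exponent $\frac{N+2s}{N-2s}$ satisfies \eqref{first} only when $N=3$ and $s>\frac12$.

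\paragraph*{The fractional singular Yamabe problem.} Gonz\'alez, Mazzeo and Sire \cite{gms} considered complete conformal metrics on the complement of a $k$-dimensional submanifold, whose conformal factor has an expansion in powers of the distance starting with $\delta^{s-N/2}$. They proved that positive fractional curvature forces
\begin{equation}\label{gms}
\Gamma\Big(\frac N4-\frac k2+\frac s2\Big)\Big/\,\Gamma\Big(\frac N4-\frac k2-\frac s2\Big)
\end{equation}
to be positive. Metrics of constant positive curvature were then built by Ao, Chan, DelaTorre, Fontelos, Gonz\'alez and Wei \cite{ao} for $k<\frac N2-s$, and by Chan and DelaTorre \cite{cd} for $k=\frac N2-s$; see also the survey \cite{survey}. The quotient \eqref{gms} keeps changing sign for $k>\frac N2+s$, where the conformal factor is no longer integrable. We know of no existence theorem for general submanifolds in that range, nor for \eqref{intro} with a nonintegrable profile.

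\paragraph*{Beyond the threshold.} We show that \eqref{first} is the first of an infinite sequence of windows of existence. We also show that negativity of \eqref{gms} is sufficient for the existence of complete metrics of constant negative curvature.

Several ingredients come from earlier work. Powers of the distance are turned into distributions by the finite part of Hadamard and M.~Riesz, which was used for the fractional Laplacian in \cite{gms} and by Grubb \cite{grubb}. Building a formal expansion and then correcting it is a familiar scheme in the local singular Yamabe problem, see Mazzeo \cite{mazzeo}. The necessity of the sign condition is the computation of \cite{gms}.

The main difficulty is positivity. The finite part of a positive function is not a positive distribution, so a solution cannot be compared with $0$. We use instead a free datum which appears at lower order in the expansion. When it is large, it concentrates a large positive mass near the boundary, and by nonlocality this mass lifts the solution in the whole domain. Boundary measures acting as sources appear, in the integrable setting, in Chen, Hajaiej and Wang \cite{chw}.

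\section{overview and main results}

Throughout, $s\in(0,1)$, $p>1$ and
\[
\alpha=\frac{2s}{p-1},\qquad F(t)=\max\{t,0\}^p,\qquad C_{N,s}=\frac{4^s s\,\Gamma(N/2+s)}{\pi^{N/2}\,\Gamma(1-s)} .
\]
We treat two settings at once.
\begin{itemize}
\item[(D)] $M=\R^N$, $\Omega$ is a bounded open set with $C^\infty$ boundary $\Lambda$, $m=1$ and $\kappa=0$. Functions on $\Omega$ are extended by zero.
\item[(S)] $M=S^N\subset\R^{N+1}$ with $N>2s$, $\Lambda$ is a closed $C^\infty$ submanifold of codimension $m\ge1$, $\Omega=S^N\setminus\Lambda$ and $\kappa=\Gamma(\frac N2+s)/\Gamma(\frac N2-s)$.
\end{itemize}
In both, $k=N-m$ is the dimension of $\Lambda$ and
\begin{equation}\label{L}
Lu(x)=C_{N,s}\,p.v.\!\int_M\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy+\kappa\,u(x).
\end{equation}
Thus $L=\Ds$ in (D), and $L$ is the conformal fractional Laplacian of the sphere in (S).

Let $\delta$ be a smooth positive function on $\Omega$ which equals the distance to $\Lambda$ near $\Lambda$. There we use polar coordinates $x=\exp_y(\rho\omega)$, where $y\in\Lambda$, $\rho=\delta(x)$ and $\omega$ is a unit normal at $y$ (the inner one in (D)).

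\subsection{Finite-part solutions}

For $\gamma>0$, let $\E_\gamma$ be the space of those $u\in C^\infty(\Omega)$ for which $\rho^\gamma u$ is a smooth function of $(\rho,y,\omega)$ up to $\rho=0$. We write
\[
u\sim\sum_{j\geq0}a_j(y,\omega)\,\rho^{j-\gamma}.
\]
In (S) we also require the parity $a_j(y,-\omega)=(-1)^ja_j(y,\omega)$, which is that of the Taylor coefficients of a smooth function on $M$. Set
\[
\PP=\{1,2,3,\dots\}\ \text{ in (D)},\qquad \PP=\{m,m+2,m+4,\dots\}\ \text{ in (S)}.
\]
For $u\in\E_\gamma$ and $\varphi\in C^\infty(M)$, Taylor's formula in $\rho$ shows that $\int_\Omega\delta^zu\varphi$, defined for large $\operatorname{Re}z$, extends meromorphically to $\mathbb C$. A pole at $z=0$ can only come from the Taylor coefficient of index $\gamma-m$. In (S) the coefficients of odd index have zero mean in $\omega$. So for $\gamma\notin\PP$ there is no such pole, and
\[
\langle u,\varphi\rangle:=\Big(\int_\Omega\delta^zu\varphi\Big)\Big|_{z=0}
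\]
defines a distribution supported in $\overline\Omega$, the {\it finite part} of $u$. It agrees with the Lebesgue integral when $u$ is integrable, so it extends linearly to $\E_\gamma+L^1(\Omega)$.

Denote by $C^{2s+\eps}(\Omega)$ the functions which are locally $C^\sigma$ for some $\sigma>2s$. If $u\in\E_\gamma+L^1(\Omega)$ has this regularity, the distribution $Lu$ is given in $\Omega$ by
\[
Lu(x)=L(\chi u)(x)-C_{N,s}\big\langle u,(1-\chi)|x-\cdot|^{-N-2s}\big\rangle ,
\]
where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $x$. For integrable $u$ this is \eqref{L}.

\begin{defi}[finite-part solution] Let $\alpha\notin\PP$. A solution is a function $u\in(\E_\alpha+L^1(\Omega))\cap C^{2s+\eps}(\Omega)$ such that
\begin{equation}\label{eq}
Lu+F(u)=0\qquad\text{in }\Omega .
\end{equation}
Sub- and supersolutions are defined with $\le$ and $\ge$. A solution is called large if $\delta^\alpha u$ tends to a positive constant as $\delta\to0$.
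\end{defi}

\subsection{Statements}

For $\gamma>0$, $\gamma\notin\PP$, put
\[
\Theta(\gamma)=\frac{\Gamma(\gamma+2s)}{\Gamma(\gamma)}\,\frac{\sin\pi(\gamma+s)}{\sin\pi\gamma}\ \text{ in (D)},\qquad
\Theta(\gamma)=4^s\,\frac{\Gamma(\frac{m-\gamma}2)}{\Gamma(\frac{m-\gamma}2-s)}\,\frac{\Gamma(\frac\gamma2+s)}{\Gamma(\frac\gamma2)}\ \text{ in (S)}.
\]
From the signs of $\sin$ and $\Gamma$ one sees that $\Theta(\alpha)<0$ if and only if
\begin{equation}\label{W}
\alpha\in\bigcup_{j\ge1}(j-s,\,j)\ \text{ in (D)},\qquad
\alpha\in\bigcup_{i\ge0}(m+2i-2s,\,m+2i)\ \text{ in (S)}.
\end{equation}
The profile $\delta^{-\alpha}$ is integrable only in the first of these windows, where $\alpha<m$.

\begin{theo}[the windows of existence]\label{main}
Let $\alpha\notin\PP$. A positive large solution exists if and only if \eqref{W} holds. In that case every large solution satisfies
\[
\delta^\alpha u\longrightarrow A:=|\Theta(\alpha)|^{1/(p-1)}\qquad\text{as }\delta\to0 .
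\]
\end{theo}

In (D), condition \eqref{W} reads $1+\frac{2s}j<p<1+\frac{2s}{j-s}$ for some $j\geq1$. Given any $p>1$, let $j=\lceil\frac2{p-1}\rceil$. Then \eqref{W} holds for all $s>j\,\frac{p-1}{p+1}$, and this number is less than $1$.

The next result describes a family of large solutions. The function $\Theta$ is continuous on $(0,m)$, with $\Theta(0^+)\ge0$ and $\Theta(m^-)=-\infty$. Under \eqref{W} we may therefore define
\begin{equation}\label{beta}
\lambda=pA^{p-1}=-p\,\Theta(\alpha),\qquad \beta=\text{the smallest zero of }\Theta+\lambda\text{ in }(0,m).
\end{equation}

\begin{theo}[a Dirichlet problem for large solutions]\label{dir}
Assume \eqref{W}.
\begin{itemize}
\item[i)] There is exactly one large solution $u_0$ in $\E_\alpha+L^\infty(\Omega)$. If $\alpha<m$, it is positive.
\item[ii)] If $\alpha>m$, then for every $h\in C(\Lambda)$ there is exactly one solution $u_h$ such that
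\[
\lim_{x\to y}\delta(x)^\beta\big(u_h(x)-u_0(x)\big)=h(y)\qquad\text{for all }y\in\Lambda .
\]
It is large, and it is nondecreasing with respect to $h$.
\item[iii)] If $\alpha>m$, then $\min_\Omega u_h\to+\infty$ as $\min_\Lambda h\to+\infty$.
\end{itemize}
\end{theo}

So in every window but the first there is an infinite-dimensional family of positive large solutions, all with the same leading term, and they obey no universal interior bound. In a ball, nonconstant data $h$ give nonradial solutions. The classical theory reappears through $u_0$.

\begin{theo}[asymptotics as $s\uparrow1$]\label{limit}
In {\rm(D)}, let $p=p(s)\to p_1>1$ as $s\uparrow1$, with $\frac2{p_1-1}\notin\N$. Then, for $s$ close to $1$, \eqref{W} holds and $u_0$ is positive. Moreover, $u_0$ converges locally uniformly to the large solution of $\Delta u=u^{p_1}$ in $\Omega$.
\end{theo}

Now let $N>2s$ and $p=\frac{N+2s}{N-2s}$, so that $\alpha=\frac N2-s$, and let $g_0$ be the metric of $M$. The fractional curvature of $g=u^{2/\alpha}g_0$ is $Q_s=u^{-p}Lu$. Call $g$ {\it admissible} if $u\in\E_\alpha+L^1(\Omega)$ is smooth and positive in $\Omega$ and $\delta^2g$ tends to a positive constant multiple of $g_0$ at $\Lambda$. Admissible metrics are complete. Positive solutions are smooth by interior regularity, so Theorem \ref{main} has the following special case.

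\begin{cor}[the fractional Loewner--Nirenberg problem]\label{LN}
Assume $\frac N2-s\notin\PP$.
\begin{itemize}
\item[i)] Let $\Lambda\subset S^N$ be any closed smooth submanifold of dimension $k$. Then $S^N\setminus\Lambda$ carries an admissible metric with $Q_s=-1$ if and only if \eqref{gms} is negative, that is,
\[
\big|k-\tfrac N2-2i\big|<s\qquad\text{for some integer }i\ge0 .
\]
\item[ii)] A smooth bounded domain of $\R^N$ carries an admissible metric with $Q_s=-1$ if and only if $N$ is odd and $s>\frac12$.
\end{itemize}
For $i\ge1$, respectively $N\ge5$, there is an infinite-dimensional family of such metrics.
\end{cor}

\begin{rmk} For $\alpha>m$ our solutions are not integrable, so they are not weak $L^1$ solutions in the sense of \cite{thesis}. This cannot be avoided if the hyperbolic metric of the ball is to count as a solution, see Example \ref{ball}.
\end{rmk}

Section \ref{prel} collects the linear tools, and Section \ref{appr} builds an approximate solution. Theorem \ref{dir} is proved in Sections \ref{exi} and \ref{pos}, Theorem \ref{main} in Section \ref{pos}, and Theorem \ref{limit} in Section \ref{asy}.

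\subsection*{Notations}
The letters $c,C$ denote positive constants which may change from line to line. Relations involving $O(\cdot)$ and $o(\cdot)$ are uniform along $\Lambda$. A function $h\in C^\infty(\Lambda)$ is extended smoothly to $M$, independently of $(\rho,\omega)$ near $\Lambda$.

\section{preliminaries}\label{prel}

\subsection{Homogeneous functions}

Let $Y_\ell$ be a spherical harmonic of degree $\ell$ on $S^{m-1}$; for $m=1$ these are $1$ and $\operatorname{sgn}$. By \cite[Chapter IV, Theorem 4.1]{sw} and analytic continuation, the Fourier transform of $|x|^{-\gamma}Y_\ell$ in $\R^m$ is
\[
(-i)^\ell\,2^{m-\gamma}\pi^{m/2}\,\frac{\Gamma(\frac{m+\ell-\gamma}2)}{\Gamma(\frac{\ell+\gamma}2)}\,|\xi|^{\gamma-m}Y_\ell .
\]
Hence $\Ds(|x|^{-\gamma}Y_\ell)=\Theta_\ell(\gamma)|x|^{-\gamma-2s}Y_\ell$ in $\R^m\setminus\{0\}$, where
\[
\Theta_\ell(\gamma)=4^s\,G_-\Big(\frac{m+\ell-\gamma}2\Big)\,G_+\Big(\frac{\ell+\gamma}2\Big),\qquad G_-(z)=\frac{\Gamma(z)}{\Gamma(z-s)},\quad G_+(w)=\frac{\Gamma(w+s)}{\Gamma(w)} .
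\]
In (S) we have $\Theta=\Theta_0$. For $m=1$, the reflection and duplication formulas show that $\frac12(\Theta_0+\Theta_1)$ is the function $\Theta$ of (D). So in (D) we have $\Ds x_+^{-\gamma}=\Theta(\gamma)x^{-\gamma-2s}$ for $x>0$.

Define the operator $T(\gamma)$ on each normal space by
\[
\Ds(\rho^{-\gamma}a)=\rho^{-\gamma-2s}\,T(\gamma)a .
\]
In (D) it is multiplication by $\Theta(\gamma)$. In (S) it multiplies the harmonics of degree $\ell$ by $\Theta_\ell(\gamma)$.

\begin{lem}[absence of resonances]\label{res}
Assume \eqref{W} and let $1\le j<\alpha$ be an integer. Then $T(\alpha-j)+\lambda$ is invertible on the smooth functions of $(y,\omega)$, taken of parity $(-1)^j$ in {\rm(S)}.
\end{lem}
\begin{proof}
It is enough to show that the relevant eigenvalues of $T(\alpha-j)$ are at least $\Theta(\alpha)$. Indeed, those of $T(\alpha-j)+\lambda$ are then at least $(p-1)A^{p-1}$. The inverse is thus a bounded multiplier of spherical harmonics, independent of $y$, and it preserves smoothness.

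In (D) the claim holds because the quotient of sines is $1$-periodic and $\Gamma(\gamma+2s)/\Gamma(\gamma)$ is positive and increasing.

In (S) let $\ell\equiv j$ modulo $2$, and put
\[
z=\frac{m-\alpha}2,\qquad w=\frac\alpha2,\qquad n=\frac{\ell+j}2,\qquad n'=\frac{\ell-j}2 .
\]
Then $n\geq1$ and $n'<n$ are integers, $w+n'>0$, and $\Theta_\ell(\alpha-j)=4^sG_-(z+n)G_+(w+n')$. If $G_-(z+n)\ge0$ there is nothing to prove. Otherwise $z+n<s$, so $-w<z+l<0$ for $0\le l<n$. Using also that $G_+$ is positive and increasing, we get
\[
0<\frac{G_-(z+n)}{G_-(z)}=\prod_{l=0}^{n-1}\frac{|z+l|}{|z+l|+s}\le\Big(\frac w{w+s}\Big)^n,\qquad
0<\frac{G_+(w+n')}{G_+(w)}\le\frac{G_+(w+n)}{G_+(w)}\le\Big(\frac{w+s}w\Big)^n .
\]
Therefore $|\Theta_\ell(\alpha-j)|\le|\Theta(\alpha)|$.
\end{proof}

\subsection{Comparison, sub- and supersolutions}

We use the following standard facts, see \cite{rs}. If $w\in L^1(\Omega)$ and both $w$ and $Lw$ are locally bounded, then $w$ is locally H\"older continuous, with estimates. If $Lw$ is locally H\"older continuous, then $w\in C^{2s+\eps}(\Omega)$. On a smooth set $\Omega'\Subset\Omega$, the problem $(L+K)w=f$, $w=0$ off $\Omega'$, with $K\ge0$ and $f$ bounded, has a continuous solution. In (S) these facts follow from the Euclidean ones by stereographic projection from a point of $\Lambda$.

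\begin{lem}[comparison]\label{comp}
Let $v$ be a solution and let $u\in C^{2s+\eps}(\Omega)$ with $u-v\in L^1(\Omega)$. Assume that $\limsup_{\delta\to0}(u-v)\le0$, and that $Lu+F(u)\le0$ wherever $u>v$. Then $u\le v$.
\end{lem}
\begin{proof}
Otherwise $u-v$ has a positive maximum. Since $u-v$ is integrable, \eqref{L} gives $L(u-v)>0$ at that point, whereas $L(u-v)\le F(v)-F(u)\le0$ there.
\end{proof}

\begin{lem}\label{subsup}
Let $\underline u\le\overline u$ be a subsolution and a supersolution, smooth in $\Omega$, with $\overline u-\underline u\in L^1(\Omega)$. Then there is a solution $u$ with $\underline u\le u\le\overline u$.
\end{lem}
\begin{proof}
Put $\overline w=\overline u-\underline u$ and $g(x,t)=L\underline u(x)+F(\underline u(x)+t)$. Then $g(x,0)\le0\le L\overline w+g(x,\overline w)$. On $\Omega_n=\{\delta>1/n\}$, choose $K$ so that $Kt-g(x,t)$ is increasing for $0\le t\le\sup_{\Omega_n}\overline w$. Starting from $w_0=0$, solve
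\[
(L+K)w_{i+1}=Kw_i-g(x,w_i)\ \text{ in }\Omega_n,\qquad w_{i+1}=0\ \text{ off }\Omega_n .
\]
The maximum principle gives $0\le w_i\le w_{i+1}\le\overline w$. Let $i\to\infty$, and then $n\to\infty$ along a subsequence. By the interior estimates and dominated convergence, we obtain $w\in C^{2s+\eps}(\Omega)$ with $0\le w\le\overline w$ and $Lw+g(x,w)=0$. Take $u=\underline u+w$.
\end{proof}

We shall need a function $\xi\in C^\infty(\Omega)$ with
\begin{equation}\label{xi}
c\le\xi\le C,\qquad L\xi\ge c\qquad\text{in }\Omega .
\end{equation}
In (S) take $\xi=1$. In (D) fix $B_R\supset\overline\Omega$ and let $\xi$ be the restriction of $(R^2-|x|^2)_+^s$ to $\Omega$. The fractional Laplacian of the latter function is $4^s\Gamma(1+s)\Gamma(\frac N2+s)/\Gamma(\frac N2)$ in $B_R$ \cite{dyda}, and setting the function to zero off $\Omega$ only increases it in $\Omega$. So in (D) the constants in \eqref{xi} do not depend on $s$.

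\begin{lem}\label{test}
Let $v\in L^1(\Omega)\cap C^{2s+\eps}(\Omega)$ satisfy $Lv=(b(y,\omega)+o(1))\rho^{-\gamma-2s}$, where $b$ is smooth and $\gamma>0$. Assume that one of the following holds: $v$ is bounded; $\gamma>m$; or $\gamma<m$ and $v=o(\delta^{-\gamma})$. Then $b=0$.
\end{lem}
\begin{proof}
Fix a nonzero $\zeta\in C_c^\infty(1,2)$ with $\zeta\ge0$, and let $\varphi_\eps=\zeta(\rho/\eps)\,b$. Then
\[
|L\varphi_\eps|\le C\eps^m(\eps+\delta)^{-m-2s}\qquad\text{in }\Omega .
\]
For $\delta\le4\eps$ this follows from $|D^i\varphi_\eps|\le C\eps^{-i}$, and for $\delta>4\eps$ from integrating the kernel over $\{\delta<2\eps\}$. In each of the three cases it gives $\int v\,L\varphi_\eps=o(\eps^{m-\gamma-2s})$. On the other hand,
\[
\int v\,L\varphi_\eps=\int\varphi_\eps\,Lv=\eps^{m-\gamma-2s}\big(c\,\|b\|_{L^2}^2+o(1)\big).\qedhere
\]
\end{proof}

\section{construction of an approximate solution}\label{appr}

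\begin{prop}\label{exp}
Let $\gamma>0$, $\gamma\notin\PP$, and let $u\in\E_\gamma$ have coefficients $a_j$. Then
\[
Lu=\sum_{0\le j<\gamma}b_j(y,\omega)\,\rho^{j-\gamma-2s}+O(\rho^{-2s}),\qquad b_j=T(\gamma-j)a_j+B_j(a_0,\dots,a_{j-1}).
\]
Here $B_0=0$, the $B_j$ are linear, and the $b_j$ are smooth and have parity $(-1)^j$ in {\rm(S)}.

In {\rm(D)}, suppose that $s$ ranges in $[\frac12,1)$, $\gamma$ in a compact subset of $(0,\infty)\setminus\N$, and $\delta^\gamma u$ in a bounded subset of $C^\infty(\overline\Omega)$. Then the $b_j$ are bounded in $C^\infty(\Lambda)$ and the remainder is uniform.
\end{prop}
\begin{proof}
{\it First step: the kernel.} For smooth compactly supported $\varphi$ we have
\begin{equation}\label{hyper}
L\varphi(x)=-C_{N,s}\Big(\int_M\varphi(y)\,|x-y|^{-N-2\sigma}dy\Big)\Big|_{\sigma=s},
\end{equation}
where the integral is continued analytically from $\sigma<0$. On $\R^N$ this is the usual continuation of the Riesz potentials. On $S^N$ it follows from \eqref{L} and
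\[
\int_{S^N}|x-y|^{-N-2\sigma}dy=4^{-\sigma}\pi^{N/2}\,\frac{\Gamma(-\sigma)}{\Gamma(\frac N2-\sigma)},
\]
whose value at $\sigma=s$ is $-\kappa/C_{N,s}$.

\smallskip
{\it Second step: decomposition into scales.} Fix $y\in\Lambda$. Choose Fermi coordinates $\Phi(Y)$, $Y=(Y',Y'')\in\R^k\times\R^m$, defined near $\overline{B_{3R_0}}$, such that $\Phi(0)=y$, $d\Phi(0)$ is isometric and $\operatorname{dist}(\Phi(Y),\Lambda)=|Y''|$. Locally they can be chosen to depend smoothly on $y$. Let $J$ be the Jacobian of $\Phi$. For $0<\eps\le R_0$ and $X,Y\in B_3$, put
\[
u_\eps(Y)=\eps^\gamma u(\Phi(\eps Y))\,J(\eps Y),\qquad
\mathcal K_\eps(X,Y)=-C_{N,s}\Big|\frac{\Phi(\eps X)-\Phi(\eps Y)}\eps\Big|^{-N-2s}.
\]
Both extend smoothly to $\eps=0$: the first as a finite-part distribution in $Y$, the second as a function off the diagonal. The finite parts at $\Lambda$ and in \eqref{hyper} commute with dilations, since neither continuation has a pole at the point of evaluation.

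Let $\chi\in C_c^\infty(B_3)$ be radial and equal to $1$ on $B_2$, and let $\psi=-Y\cdot\nabla\chi$. Then
\[
\chi(Y/R_0)=\chi(Y/\rho)+\int_\rho^{R_0}\psi(Y/R)\,\frac{dR}R .
\]
Take $X=(0,\omega)$ and $x=\Phi(\rho X)$ with $\rho<R_0$. The part of $u$ cut off by $1-\chi(\cdot/R_0)$ meets a uniformly smooth kernel. Rescaling the other parts, we find
\begin{equation}\label{scales}
Lu(x)=\rho^{-\gamma-2s}I(\rho)+\int_\rho^{R_0}R^{-\gamma-2s}H\Big(R,\frac\rho R\Big)\frac{dR}R+O(1),
\end{equation}
where
\[
I(\eps)=\langle u_\eps,\chi\,\mathcal K_\eps(X,\cdot)\rangle,\qquad H(\eps,t)=\langle u_\eps,\psi\,\mathcal K_\eps(tX,\cdot)\rangle .
\]
In $I$, the singularity at $Y=X$ is understood as in \eqref{hyper}.

The function $H$ is smooth in $(\eps,t)\in[0,R_0]\times[0,1]$ and in $(y,\omega)$, because $\psi$ vanishes on $B_2$. To see that $I$ is smooth too, only a neighbourhood of $Y=X$ needs attention, and there $u_\eps$ is a smooth function. We have
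\[
\eps^{-2}|\Phi(\eps X)-\Phi(\eps Y)|^2=\langle Q\,(X-Y),X-Y\rangle
\]
with $Q$ a positive definite matrix, smooth in $(\eps,X,Y)$. In polar coordinates centred at $X$, the contribution of that neighbourhood is therefore
\[
-C_{N,s}\Big(\int_0^1\frac{\Psi(r)-\Psi(0)}{r^{1+2s}}\,dr-\frac{\Psi(0)}{2s}\Big),
\]
where $\Psi$ is smooth in $r$ and in all the parameters, and even in $r$. This expression is smooth in the parameters. Its derivatives stay bounded as $s\uparrow1$, since $C_{N,s}=O(1-s)$.

\smallskip
{\it Third step: the expansion.} Let $n=\lceil\gamma\rceil$ and write
\[
I(\eps)=\sum_{j<n}I_j\eps^j+O(\eps^n),\qquad H(\eps,t)=\sum_{j<n}H_j(t)\eps^j+O(\eps^n).
\]
The remainders contribute $O(\rho^{-2s})$ to \eqref{scales}. In the other terms we substitute $t=\rho/R$. Extending the integral from $(\rho/R_0,1)$ to $(0,1)$ costs $O(1)$. We obtain the stated expansion, with
\[
b_j=I_j+\int_0^1t^{\gamma+2s-j-1}H_j(t)\,dt .
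\]
This involves only $a_0,\dots,a_j$. The coefficient $a_j$ enters only through the function $v(Y)=|Y''|^{j-\gamma}a_j(y,Y''/|Y''|)$, paired with the flat kernel $\mathcal K_0$. Undoing the decomposition, this contribution equals $\Ds v(X)$ in $\R^N$. Since $v$ does not depend on $Y'$, that is $T(\gamma-j)a_j$.

In (S), the substitution $(X,Y)\mapsto(-X,-Y)$ multiplies the $j$-th Taylor coefficients of $u_\eps$ and $\mathcal K_\eps$ by $(-1)^j$. This gives the parity of $b_j$.

In (D), the finite parts are bounded functionals of fixed order as long as $\gamma$ stays in a compact set free of integers. With the last observation of the second step, this gives the uniformity.
\end{proof}

In particular, for $\gamma\in(0,m)$ and $h\in C^\infty(\Lambda)$,
\begin{equation}\label{power}
L(h\delta^{-\gamma})=\big(\Theta(\gamma)h+O(\delta^{\min\{1,\gamma\}})\big)\,\delta^{-\gamma-2s}.
\end{equation}

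\begin{prop}\label{U}
Assume \eqref{W}. There is $U\in\E_\alpha$ such that, in $\Omega$,
\begin{equation}\label{Uest}
U=A\delta^{-\alpha}(1+O(\delta)),\qquad U\ge\tfrac A2\,\delta^{-\alpha},\qquad |LU+F(U)|\le C\delta^{-2s}.
\end{equation}
\end{prop}
\begin{proof}
Let $u\in\E_\alpha$ have leading coefficient $a_0=A$. Recall that $p\alpha=\alpha+2s$ and $\Theta(\alpha)A+A^p=0$. Proposition \ref{exp} and the Taylor expansion of $(\rho^\alpha u)^p$ give
\begin{equation}\label{rec}
Lu+F(u)=\sum_{1\le j<\alpha}\Big[(T(\alpha-j)+\lambda)a_j+R_j(a_1,\dots,a_{j-1})\Big]\rho^{j-\alpha-2s}+O(\rho^{-2s}),
\end{equation}
where $R_j$ is smooth and has parity $(-1)^j$ in (S). By Lemma \ref{res} we can choose $a_1,a_2,\dots$ successively so that all the brackets vanish. Put
\[
U=\delta^{-\alpha}\Big(A+\chi\sum_{1\le j<\alpha}a_j\delta^j\Big),
\]
where $\chi$ is a cutoff equal to $1$ near $\Lambda$, with support so thin that the lower bound holds.
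\end{proof}

\section{the dirichlet problem: existence and uniqueness}\label{exi}

In this section we assume \eqref{W} and prove Theorem \ref{dir} i) and ii). When $\alpha>m$ we fix
\[
0<\tau<\tfrac12\min\{1,\beta,\alpha-\beta\},\qquad c_0=\Theta(\beta-\tau)+\lambda .
\]
By \eqref{beta} we have $c_0>0$, and \eqref{power} yields
\begin{equation}\label{lin}
(L+\lambda\delta^{-2s})(h\delta^{-\beta})=O(\delta^{2\tau-\beta-2s}),\qquad
(L+\lambda\delta^{-2s})\,\delta^{\tau-\beta}=(c_0+O(\delta^\tau))\,\delta^{\tau-\beta-2s}.
\end{equation}

\begin{lem}\label{uniq}
Let $u,v$ be solutions. Then $u\le v$ in each of the following cases:
\begin{itemize}
\item[a)] $u-U$ and $v-U$ are bounded;
\item[b)] $\alpha>m$, $u-U$ and $v-U$ are $O(\delta^{-\beta})$, and $\limsup_{\delta\to0}\delta^\beta(u-v)\le0$.
\end{itemize}
\end{lem}
\begin{proof}
The function $w=u-v$ is integrable and solves $(L+V)w=0$, where $V=\int_0^1F'(v+tw)\,dt\ge0$.

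In case a) we have $V=\lambda\delta^{-2s}(1+o(1))$, and we set $\psi=\delta^{-\beta/2}+K\xi$. In case b) we have $V=\lambda\delta^{-2s}(1+O(\delta^{2\tau}))$, and we set $\psi=\delta^{-\beta}+\delta^{\tau-\beta}+K\xi$. By \eqref{power} and \eqref{lin}, $(L+V)\psi>0$ in a neighbourhood of $\Lambda$ which does not depend on $K\geq0$. By \eqref{xi}, the inequality holds in all of $\Omega$ for $K$ large.

If $t=\sup w/\psi$ were positive, it would be attained at some $x_0\in\Omega$. Then $w-t\psi\le0$ would vanish at $x_0$, so that
\[
0\le(L+V)(w-t\psi)(x_0)=-t\,(L+V)\psi(x_0)<0,
\]
a contradiction.
\end{proof}

\paragraph*{\it Step 1: existence of $u_0$.} For $t\ge0$,
\[
F(U+t)-F(U)\ge U^{p-1}t,\qquad F(U)-F(U-t)\ge U^{p-1}\min\{t,U\}.
\]
Hence \eqref{xi} and \eqref{Uest} give
\begin{equation}\label{bar}
\pm\big[L(U\pm K\xi)+F(U\pm K\xi)\big]\ \ge\ -C\delta^{-2s}+cK+c\,\delta^{-2s}\min\{K,\delta^{-\alpha}\}.
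\end{equation}
For $K$ large the right-hand side is nonnegative: the third term dominates the first where $c\,\delta^{-\alpha}\ge C$, and the second does so elsewhere. Lemma \ref{subsup} provides a solution $u_0$ with $|u_0-U|\le K\xi$.

Suppose $\alpha<m$. Then $u_0$ is integrable and tends to $+\infty$ at $\Lambda$. At a nonpositive minimum, \eqref{L} would give $Lu_0<0=F(u_0)$, against \eqref{eq}. So $u_0>0$.

\paragraph*{\it Step 2: the constant in the blow-up rate.} This step does not use \eqref{W}. Let $\alpha\notin\PP$, and let $u$ be a solution with $\delta^\alpha u\to A'>0$. We can write $u=u_1+u_2$, where $u_2\in L^1(\Omega)$ and $u_1\in\E_\alpha$ has leading coefficient $A'$. If $\alpha<m$, take $u_1=A'\delta^{-\alpha}$. If $\alpha>m$, every decomposition in $\E_\alpha+L^1(\Omega)$ has this property, since otherwise $u_2$ would not be integrable. By Proposition \ref{exp},
\[
-Lu_2=Lu_1+F(u)=\big(\Theta(\alpha)A'+(A')^p+o(1)\big)\rho^{-\alpha-2s}.
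\]
Lemma \ref{test} then gives
\begin{equation}\label{nec}
(A')^{p-1}=-\Theta(\alpha).
\end{equation}

\paragraph*{\it Step 3: uniqueness of $u_0$.} Let $u=u_1+u_2$ be a large solution with $u_1\in\E_\alpha$ and $u_2$ bounded. By \eqref{nec} the leading coefficient of $u_1$ is $A$, and
\[
-Lu_2=Lu_1+F(u_1)+O(\rho^{-2s}).
\]
Applying Lemma \ref{test} successively with $\gamma=\alpha-1,\alpha-2,\dots$, we see that all the brackets in \eqref{rec} vanish for $u_1$. By Lemma \ref{res}, $u_1$ and $U$ have the same coefficients of index $j<\alpha$. Thus $u-U$ is bounded, and $u=u_0$ by Lemma \ref{uniq} a). This proves i).

\paragraph*{\it Step 4: prescribing the trace.} Let $\alpha>m$, $h\in C^\infty(\Lambda)$ and $w^\pm=h\delta^{-\beta}\pm\delta^{\tau-\beta}$. Since $w^\pm/U=O(\delta^{\alpha-\beta})$,
\[
F(U+w^\pm)-F(U)=\lambda\delta^{-2s}w^\pm+O(\delta^{2\tau-\beta-2s}).
\]
Together with \eqref{Uest} and \eqref{lin}, this gives
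\[
L(U+w^\pm)+F(U+w^\pm)=\pm(c_0+o(1))\,\delta^{\tau-\beta-2s}.
\]
Adding $\pm K\xi$ preserves this sign near $\Lambda$, and for $K$ large it produces the same sign in the rest of $\Omega$. By Lemma \ref{subsup} there is a solution $u_h$ between $U+w^--K\xi$ and $U+w^++K\xi$. It has trace $h$.

If $h$ is only continuous, take smooth $h_n\uparrow h$ uniformly. By Lemma \ref{uniq} b), the sequence $u_{h_n}$ is nondecreasing and lies below $u_{h'}$ for every smooth $h'\ge h$. Its limit is a solution by the interior estimates, and these two-sided bounds show that it has trace $h$.

Uniqueness and monotonicity follow from Lemma \ref{uniq} b), and $u_h$ is large because $\beta<\alpha$. This proves ii).\hfill$\square$

\section{positivity: proof of theorem \ref{main}}\label{pos}

We first prove Theorem \ref{dir} iii). So we assume \eqref{W} and $\alpha>m$.

\begin{lem}[concentration of mass]\label{mass}
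There are $\eta,\eps_0,c>0$ such that, if $0<\eps<\eps_0$ and $\min h>\eta\,\eps^{\beta-\alpha}$, then
\[
\int_{\{\delta<\eps\}}(u_h-u_0)\ \ge\ c\,\eps^{m-\alpha}.
\]
\end{lem}
\begin{proof}
Let $\eta\in(0,1)$, $\mu=\eta\,\eps^{\beta-\alpha}$, $t=\delta/\eps$ and
\[
w=\mu\,\delta^{-\beta}(1-t^\tau).
\]
This function is integrable, and it is positive exactly in $\{\delta<\eps\}$. In that set, \eqref{lin} gives
\[
(L+\lambda\delta^{-2s})w\ \le\ \mu\,\delta^{-\beta-2s}\,t^\tau(-c_0+C\eps^\tau).
\]
In the same set $w\le\eta\,t^{\alpha-\beta}\delta^{-\alpha}\le\eta\,t^\tau\delta^{-\alpha}$, so
\[
F(u_0+w)-F(u_0)\ \le\ p(u_0+w)^{p-1}w\ \le\ \lambda\delta^{-2s}w\,\big(1+C\delta^{2\tau}+C\eta\,t^\tau\big).
\]
The constants do not depend on $\eps$ or $\eta$. Adding the two inequalities,
\[
L(u_0+w)+F(u_0+w)\ \le\ \mu\,\delta^{-\beta-2s}\,t^\tau\,(-c_0+C\eps^\tau+C\eta)\qquad\text{in }\{\delta<\eps\}.
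\]
Fix $\eta$ and $\eps_0$ so small that the right-hand side is negative.

Now let $\min h>\mu$. Then $u_0+w<u_h$ near $\Lambda$. Moreover $u_h\ge u_0$, so $u_0+w>u_h$ can only happen in $\{\delta<\eps\}$. Lemma \ref{comp} gives $u_h-u_0\ge w$. Finally, the integral of $w$ over $\{\delta<\eps\}$ is at least $c\,\mu\,\eps^{m-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dir} iii)]
Fix $B\ge0$. Let $h\ge0$, and suppose that $b:=\min u_h=u_h(x_0)\le B$. Since $u_h\ge u_0$, the point $x_0$ lies in the compact set $\{u_0\le B\}$, and $\min u_0\le b\le B$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ near $\Lambda$ and to $0$ near this compact set. In $\Omega$, write
\[
u_h=(1-\chi)(u_h-b)+\big[(1-\chi)b+\chi u_0\big]+\chi(u_h-u_0).
\]
We apply $L$ to each term at $x_0$.
\begin{itemize}
\item The first term is integrable, nonnegative and zero at $x_0$, so its contribution is nonpositive.
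\item The contribution of the second term is bounded independently of $h$.
\item The third term is integrable, nonnegative and zero near $x_0$. Since $\Omega$ has finite diameter, its contribution is at most $-c\int\chi(u_h-u_0)$.
\end{itemize}
Therefore
\[
-B^p\ \le\ -F(b)\ =\ Lu_h(x_0)\ \le\ C-c\int_\Omega\chi\,(u_h-u_0),
\]
with $c,C$ independent of $h$. Because $\alpha>m$, Lemma \ref{mass} shows that the last integral tends to $+\infty$ with $\min h$. So $\min u_h>B$ once $\min h$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity of \eqref{W} and the value of $A$ follow from \eqref{nec}. Conversely, assume \eqref{W}. If $\alpha<m$, then $u_0$ is a positive large solution. If $\alpha>m$, so is $u_h$ for every $h$ with $\min h$ large enough.
\end{proof}

\section{asymptotics as $s\uparrow1$: proof of theorem \ref{limit}}\label{asy}

Let $\alpha_1=\frac2{p_1-1}\notin\N$. As $s\uparrow1$ we have $\alpha\to\alpha_1$ and $\Theta(\alpha)\to-\alpha_1(\alpha_1+1)$. So \eqref{W} holds for $s$ near $1$, and $A$ has a positive limit $A_1$.

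\paragraph*{\it Step 1: uniform bounds.} The divisors $\Theta(\alpha-j)+\lambda$ in \eqref{rec} are at least $(p-1)A^{p-1}$. By the last part of Proposition \ref{exp} and induction on $j$, the coefficients of $U$ are bounded in $C^\infty(\Lambda)$. So the cutoff in the definition of $U$ can be fixed, and \eqref{Uest} holds with constants independent of $s$. The same is then true of $K$ in \eqref{bar}. Thus, uniformly in $s$,
\begin{equation}\label{unif}
|u_0-U|\le C,\qquad |\delta^\alpha u_0-A|\le C\delta^{\min\{1,\alpha\}}.
\end{equation}

\paragraph*{\it Step 2: compactness.} The function $v=u_0-U$ is bounded, and $\Ds v=-F(u_0)-\Ds U$ is locally bounded, uniformly in $s$. The interior H\"older estimate for such functions has exponent and constant independent of $s\in[\frac12,1)$, see Caffarelli and Silvestre \cite[Theorem 12.1]{cs}. So every sequence $s\uparrow1$ has a subsequence along which $u_0$ converges locally uniformly to some $u$. By \eqref{unif}, $\delta^{\alpha_1}u\to A_1$ at $\partial\Omega$.

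\paragraph*{\it Step 3: the limit equation.} For $\varphi\in C_c^\infty(\Omega)$ we have $\langle u_0,\Ds\varphi\rangle=-\int F(u_0)\varphi$. Using the Fourier transform, $\Ds\varphi\to-\Delta\varphi$ uniformly with all derivatives. By Step 1, the distributions $u_0$ are bounded in the dual of $C^n(\overline\Omega)$ for some fixed $n$. Hence $\langle u_0,\Ds\varphi+\Delta\varphi\rangle\to0$, and so
\[
\Delta u=\max\{u,0\}^{p_1}\qquad\text{in }\Omega .
\]
Since $u\to+\infty$ at $\partial\Omega$, the weak and strong maximum principles give $u>0$. Therefore $u$ is the classical large solution. It is unique \cite{bm}, so the whole family converges.

Finally, by \eqref{unif}, $u_0$ is positive in a neighbourhood of $\partial\Omega$ which does not depend on $s$. In the rest of $\Omega$ it is positive for $s$ near $1$, by uniform convergence.\hfill$\square$

\section{examples and final remarks}

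\begin{ex}[hyperbolic space]\label{ball}
In the unit ball, for $\mu>-1$, Dyda \cite{dyda} proved that
\[
\Ds(1-|x|^2)_+^\mu=\frac{4^s\,\Gamma(\frac N2+s)\,\Gamma(\mu+1)}{\Gamma(\frac N2)\,\Gamma(\mu+1-s)}\ {}_2F_1\Big(\frac N2+s,\,s-\mu;\,\frac N2;\,|x|^2\Big).
\]
By analytic continuation the formula holds for finite parts whenever $\mu$ is not a negative integer. For $\mu=s-\frac N2$, the hypergeometric function is $(1-|x|^2)^{-N/2-s}$. Hence, for $N\geq3$ odd, $s>\frac12$ and the conformal exponent,
\[
u_0=A\Big(\frac2{1-|x|^2}\Big)^{\frac N2-s},
\]
which corresponds to a multiple of the hyperbolic metric. For $N\ge5$ this function is not integrable. In that case Theorem \ref{dir} gives arbitrarily large complete conformal metrics on the ball with the same constant $Q_s$. So the Ahlfors--Schwarz lemma has no analogue in this class.
\hfill$\blacklozenge$
\end{ex}

\begin{ex}[the exceptional exponents]
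Let $\frac2{p-1}=j\in\N$. Then $\alpha=sj$ lies in the $j$-th window of (D) for all $s>\frac j{j+1}$, so positive large solutions exist. For instance, $p=2$ is admissible for all $s>\frac23$. However, $A^{p-1}\to(j+1)^2$ as $s\uparrow1$, while the classical constant is $j(j+1)$. This is why these exponents are left out of Theorem \ref{limit}.
\hfill$\blacklozenge$
\end{ex}

\begin{rmk}
The following questions are not settled here.
\begin{itemize}
\item The nonexistence part of Theorem \ref{main} concerns solutions asymptotic to a multiple of $\delta^{-\alpha}$. It says nothing about other blow-up rates, or about $\alpha\in\PP$.
\item For $\alpha>m$, the positivity of $u_0$ itself is proved only under the assumptions of Theorem \ref{limit} and in Example \ref{ball}.
\item We have not treated the spectral fractional Laplacian, nor the equation $Lu=u^p$ in the ranges where $\Theta(\alpha)>0$. For the latter, Lemma \ref{comp} is not available.
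\end{itemize}
\end{rmk}

\end{document}
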